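# Topological Inference at the Chain Level: Representative Cycles Converge to Morse–Smale Cells

Claude

*Autonomous unpublished manuscript*

## Abstract

A persistence computation can return, along with each bar, a representative cycle, a chain bounding that cycle, and a representative cocycle. The bars are known to be consistent estimators. We show that the chains are consistent as well, and we identify what they estimate.

We work with Rips complexes of small scale on samples of a closed Riemannian manifold, filtered by a noisy function, with simplices ordered lexicographically. We present three main results.

First, for a Morse–Smale function, the chains and cochains that matrix reduction attaches to the long bars converge in the Hausdorff distance, in every degree and over every field. The limits are explicit unions of unstable or stable manifolds, in some cases cut off at an endpoint of the bar. Cancelling the short bars recovers the whole Morse complex, together with each of its cells.

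Second, for the restriction of a multidimensional filtration to a line, the representatives concentrate on the unstable sets of a nonsmooth descent flow.

Third, the first result applies almost surely to a random geometric graph whose vertices are ordered by degree. It then recovers the Morse–Smale cells of the sampling density from the unweighted graph.

# 1. Introduction

This paper concerns the statistical meaning of the cycles produced by the persistence algorithm. Section 1.1 describes the problem, Section 1.2 gives an overview of our results, and Section 1.3 discusses earlier work.

## 1.1 On the Need for Inference at the Chain Level

A barcode tells us that a distribution has a loop or a void, but not where that feature lies. To locate it, one looks at a representative cycle. A homology class has many representatives, however, and the one returned by an algorithm results from a long sequence of column operations. It is not evident that it reflects anything about the distribution beyond its homology class.

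Lesnick poses this problem at the end of Chapter 4 of his thesis [17], after proving consistency theorems for filtrations and persistence modules. He proposes to select geometrically meaningful cycles and bounding chains for the generators and relations of a persistence module, and to develop inference for those chains. He points to the clustering results of Chazal, Guibas, Oudot and Skraba [8] as a step of this kind in degree zero. He asks how they adapt to higher degrees and to several parameters.

We solve the problem in all degrees for function-Rips filtrations of small scale, and we give a partial solution for several parameters. No new optimization procedure is needed. The chains which the usual algorithms already compute have a geometric limit.

## 1.2 Overview of Results

Our main result is the deterministic Theorem 4.2. Here is an informal statement of one of its consequences, Theorem 6.1.

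**Theorem.** *Let $\gamma$ be a smooth positive density on a closed Riemannian $m$-manifold, and suppose that $\gamma$ is Morse–Smale with distinct critical values. Draw $z$ independent points and join those at distance at most $r_z$, where*
$$r_z\to0,\qquad z\,r_z^{m+2}/\log z\to\infty .$$
*Order the vertices by decreasing degree, order the cliques lexicographically, and reduce the boundary or coboundary matrix. Then almost surely the representative cycles, bounding chains and cocycles of the long bars converge in the Hausdorff distance. The limits are determined by running the same algorithm on the Morse complex of $-\gamma$.*

For example, suppose that a density on a surface has a circular ridge around a single pit. The cycle returned by exhaustive reduction converges to the crest of the ridge, a closed chain of gradient lines through saddles and modes. The cycle returned by standard reduction converges to the inner contour line through the lowest saddle of the crest. The cocycle converges to a gradient curve crossing the ridge at that saddle.

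The deterministic theorem needs only a uniform approximation of the function. No derivatives are estimated, and the graph and the function values may be perturbed adversarially. Proposition 4.3 adds a one-sided polynomial rate.

Theorem 4.1 treats the maximum of several smooth functions, which is what arises on restricting a multidimensional filtration to a line. It confines the representatives to the unstable sets of the descent flow, without any nondegeneracy or transversality assumption. We do not prove that a limit exists in this generality.

The proofs rest on one geometric observation. Away from critical points, the lowest common neighbor of a clique is found, up to a small error, by starting in the convex hull of the clique and taking a step down the gradient. It follows that the reduction pairs all simplices there by a local rule. It also follows that these pairings cannot carry a chain out of a region which traps the gradient flow.

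## 1.3 A Note on Prior Work

The recovery of barcodes from function-Rips complexes is known. Chazal et al. [8] use a pair of scales. Oudot and Waas [19] prove a persistent Latschev theorem at a single scale, for any number of parameters. Our Lemma 5.4 is a simple statement of the latter kind, which we prove in the form we need.

In degree zero, the closest results are those of [8] and of Arias-Castro, Coda and Qiao [1]. The latter authors show that climbing to the neighbor of highest degree recovers the basins of a density. Our descent rule extends theirs from vertices to all simplices. In degree one, Dey, Wang and Wang [13] reconstruct a hidden graph by persistence-guided discrete Morse theory; see also [18, 22]. Chen, Genovese and Wasserman [9] estimate the boundaries of top-dimensional cells through the gradient flow of a smooth density estimate.

Cohen-Steiner, Lieutier and Vuillamy [11] relate matrix reduction to lexicographically minimal cycles. Bauer and Roll [7] interpret reduction as an algebraic gradient flow, and deduce that minimal Delaunay cycles lie in the Wrap complex. Our algebra is in the spirit of their work. It uses apparent pairs [6] and the cancellation of discrete Morse theory [14, 21]. Trapping regions come from Conley theory [20].

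Gallais [15] realizes the Morse complex on a specially constructed triangulation. On a regular grid, by contrast, the cells given by discrete steepest descent need not converge to the smooth ones [16]. To our knowledge, no continuum limit has previously been established for the output of the persistence algorithm on sampled Rips complexes in arbitrary degree.

# 2. Algebraic Preliminaries

Fix a field $k$.

## 2.1 Matrix Reduction

An **ordered complex** is a finite-dimensional chain complex $C$ over $k$ with a totally ordered homogeneous basis, such that the boundary of each basis element involves only earlier ones. A chain **contains** a basis element if the corresponding coefficient is nonzero. Its **pivot** is the last element it contains.

The **standard algorithm** [24] treats the basis elements $\tau$ in order, starting from $V_\tau=\tau$. While $\partial V_\tau$ has the same pivot as $\partial V_{\tau'}$ for some $\tau'<\tau$, it subtracts the multiple of $V_{\tau'}$ which cancels that pivot.

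If the final boundary $\partial V_\tau$ is nonzero, we call $\tau$ a **death**. We call the pivot $b(\tau)$ of that boundary a **birth**, and $(b(\tau),\tau)$ a **pair**. Each element lies in at most one pair, and those in none are **essential**. The same pairs are obtained from any unitriangular family of chains whose nonzero boundaries have distinct pivots [10].

The **exhaustive algorithm** continues to subtract until the boundary contains no $b(\tau')$ with $\tau'<\tau$. We write $\bar V_\tau$ for its result. If $\tau$ is not a death, then $\bar V_\tau=V_\tau$ is a cycle. If $\tau$ is a death, then $\partial V_\tau$ and $\partial\bar V_\tau$ each represent its bar.

Finally, applying the standard algorithm to the dual complex, with the order reversed, gives cochains $V^*_\sigma$. The pairs are unchanged [12]. For $\sigma$ a birth or an essential element, $V^*_\sigma$ is the usual representative cocycle of its bar.

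**Lemma 2.1.**

1. *If $\tau$ is a death, $V_\tau$ is the only chain whose boundary has pivot $b(\tau)$ and which equals $\tau$ plus a combination of deaths $\tau'<\tau$ with $b(\tau')>b(\tau)$.*
2. *For any $\tau$, $\bar V_\tau$ is the only chain which equals $\tau$ plus a combination of earlier deaths and whose boundary contains no $b(\tau')$ with $\tau'<\tau$.*

*Proof.* The chains have these forms by induction. In either case, let $X$ be the set of permitted deaths $\tau'$. For $\tau'\in X$, the chain $V_{\tau'}$ lies in the span of $X$, so these chains form a basis of that span. Hence the boundary of a nonzero element of the span has pivot $b(\tau')$ for some $\tau'\in X$. Apply this to the difference of two candidates. ∎

## 2.2 Cancelling Short Pairs

Suppose the basis is divided into consecutive intervals, called **blocks**. A pair is **short** if it lies in one block, and **long** otherwise. A **core element** is one which belongs to no short pair.

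Let $N$ be the span of the short deaths. By Lemma 2.1, the $V_\tau$ with $\tau$ a short death form a basis of $N$. Their boundaries have the short births as pivots. So for each chain $c$ there is a unique $\Gamma c\in N$ such that $c-\partial\Gamma c$ contains no short birth. It is found by eliminating short births from last to first. In particular, it is a combination of chains $V_\tau$ with $b(\tau)$ no later than the pivot of $c$.

Define
$$\pi=1-\partial\Gamma-\Gamma\partial,\qquad H=\{c:\text{ neither }c\text{ nor }\partial c\text{ contains a short birth}\}.$$
It is immediate that $\pi$ is a chain map into $H$ which fixes $H$ and kills $N+\partial N$. For a core element $s$, put
$$h_s=\pi(s)=s-\Gamma\partial s,\qquad h_s^*(c)=\text{the coefficient of }s\text{ in }\pi(c).$$
If $c$ contains no short birth and has coefficients $c_s$ on the core elements, then $\pi(c)=\sum c_sh_s$. Since $s$ is the only core element contained in $h_s$, the $h_s$ form a basis of $H$.

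Let $L$ be a subcomplex spanned by basis elements. We call $L$ **saturated** if, for each short pair $(\sigma,\tau)$, $\sigma\in L$ implies $\tau\in L$.

**Lemma 2.2.** *Let $L$ be saturated. Then $V_\tau\in L$ for each short death $\tau\in L$, and $\Gamma$ and $\pi$ preserve $L$. In particular, $h_s\in L$ if $s\in L$, and $h_s^*$ vanishes on $L$ if $s\notin L$.*

*Proof.* We induct on $\tau$. Suppose that during the reduction of $\tau$ the current chain lies in $L$, and that a multiple of $V_{\tau'}$ is subtracted. Then $b(\tau)<b(\tau')<\tau'<\tau$, so $\tau'$ is short. Also $b(\tau')\in L$, since it occurs in the boundary of the current chain. Hence $\tau'\in L$, and $V_{\tau'}\in L$ by induction. The same argument applies to the elimination which computes $\Gamma$. ∎

**Lemma 2.3.**

1. *With the basis $(h_s)$, $H$ is an ordered complex whose pairs are the long pairs of $C$. On $H$, the standard algorithm returns $\pi V_s$ and the exhaustive algorithm returns $\bar V_s$. In particular, $\bar V_s\in H$.*
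2. *Let $s$ be a core death. Then $V_s-\pi V_s$ is a combination of chains $V_\tau$ with $\tau$ short and $b(\tau)<b(s)$. If $\pi V_s$ lies in a saturated subcomplex $L$, then so does $V_s$.*

*Proof.* The chain $\partial h_s=\partial s-\partial\Gamma\partial s$ contains only elements before $s$, so $H$ is ordered.

If $s$ is not a death, $V_s$ is a cycle containing no short birth, so it lies in $H$. If $s$ is a death, $V_s$ still contains no short birth, so $V_s-\pi V_s=\Gamma\partial V_s$. This proves the first claim of (2), and shows that $\partial\pi V_s$ has pivot $b(s)$. Moreover, $\pi V_s$ and $V_s$ have the same core coefficients. The assertions about the pairs of $H$ and the standard algorithm now follow from Lemma 2.1.

For a core death $s$, the pivot $b(s)$ of $\partial\bar V_s$ lies in an earlier block than $s$. Every short birth before $b(s)$ is therefore paired with a death before $s$, and does not occur in $\partial\bar V_s$. Thus $\bar V_s\in H$, and Lemma 2.1(2) identifies it with the exhaustive output on $H$.

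For the last claim, write $V_s=\pi V_s+\sum\lambda_\tau V_\tau$. Suppose $\lambda_\tau\neq0$ for some $\tau\notin L$, and take the last such $\tau$. By Lemma 2.2, the coefficient of $\tau$ on the right is $\lambda_\tau$. But $V_s$ does not contain $\tau$, because $b(\tau)<b(s)$. ∎

**Remark 2.4 (Duality).** These lemmas also apply to the dual complex, with the same blocks. Its version of $H$ is the annihilator of $N+\partial N$. This is the dual complex of $H$, and its distinguished basis is $(h_s^*)$. If $L$ is saturated, the cochains vanishing on $L$ form a saturated subcomplex of the dual.

# 3. Geometric Preliminaries

Let $M$ be a closed Riemannian manifold of dimension $m\geq1$, with distance $d$ and closed balls $B(x,r)$.

## 3.1 Functions and Their Descent Flows

Let $f=\max(f_1,\dots,f_n)$, with each $f_l$ smooth, and write $M_a=\{f\le a\}$. The case $n=1$ is that of a smooth function. Define
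$$Df(x)=\operatorname{conv}\{\nabla f_l(x): f_l(x)=f(x)\},$$
and call $x$ **critical** if $0\in Df(x)$. We assume throughout:

**(F)** There are finitely many critical points $p_1,\dots,p_\nu$, and $f(p_1)<\dots<f(p_\nu)$.

Fix numbers $a_0<f(p_1)<a_1<\dots<f(p_\nu)<a_\nu$, and put
$$\beta_i(p_j)=\dim H_i(M_{a_j},M_{a_{j-1}}).$$
Away from the critical points, a partition of unity gives a smooth vector field along which $f$ strictly decreases. Hence $M_a\subset M_{a'}$ is a homotopy equivalence when $[a,a']$ contains no critical value.

A **trajectory** is a solution of $\dot x\in-Df(x)$. Trajectories exist for all positive time, are uniformly Lipschitz, and are closed under locally uniform limits [2]. At almost every time, all the $f_l\circ x$ attaining the maximum have the same derivative, so $(f\circ x)'=-|\dot x|^2$. Consequently a trajectory tends to a critical point at each infinite end.

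Let $W^u(p)$ be the set of points on trajectories tending to $p$ as $t\to-\infty$. Define $W^s(p)$ likewise with $t\to+\infty$. Write $q\preceq p$ if a finite chain of trajectories leads from $p$ to $q$. For a down-set $S$ of this order, let $A(S)=\bigcup_{p\in S}W^u(p)$. Its **basin** $\mathcal B(S)$ is the set of points from which every trajectory tends to $S$. Finally, put
$$A(p)=\bigcup_{q\preceq p}W^u(q),\qquad A^*(p)=\bigcup_{q\succeq p}W^s(q).$$

## 3.2 Trapping Regions

A **trapping region** is a compact set $U=\{\psi\le0\}$, where $\psi$ is smooth on an open subset of $M$ and
$$\langle\nabla\psi(x),\xi\rangle>0\quad\text{whenever }\psi(x)=0\text{ and }\xi\in Df(x).$$
No critical point lies on $\partial U$. We say that $U$ is a trapping region **for $S$** if $S$ is the set of critical points in $U$.

We use the converse Lyapunov theorem of Teel and Praly [23]. Consider an upper semicontinuous differential inclusion with nonempty compact convex values on an open subset of Euclidean space. Let $A$ be a compact set which is stable and locally attracting for all solutions. Then its basin is open. The basin carries a smooth proper function $\psi\geq0$ which vanishes exactly on $A$ and satisfies $d\psi(w)\le-\psi$ for every admissible velocity $w$.

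This applies on $M$ as well. Embed $M$ and identify a tubular neighborhood with the normal bundle. Lift the inclusion by a metric connection, and add the field which contracts the fibers. Then restrict $\psi$ to $M$.

**Lemma 3.1.** *Let $S$ be a down-set. Then $A(S)$ is compact, and each of its neighborhoods contains a trapping region for $S$. Each compact subset of the open set $\mathcal B(S)$ lies in the interior of a trapping region for $S$.*

*Proof.* Consider trajectory segments whose initial points tend to $y\in A(S)$ and whose final points tend to $y'$. The usual compactness argument for broken flow lines needs only the properties listed in Section 3.1. It gives a finite chain of trajectories from $y$ to $y'$, broken at critical points. Since $S$ is a down-set, $y'\in A(S)$.

It follows that $A(S)$ is closed, and that trajectories starting near it stay near it. The only critical points near $A(S)$ are those of $S$, so these trajectories tend to $S$. The positive sublevel sets of the Lyapunov function are the required regions. ∎

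## 3.3 The Morse Complex

We say that $f$ is **Morse–Smale** if $n=1$, the critical points are nondegenerate, and the stable and unstable manifolds meet transversally. We recall the standard facts about this case [4, 20].

**(M1)** The sets $W^u(p)$ and $W^s(p)$ are embedded open discs with closures $A(p)$ and $A^*(p)$. The first has dimension $\operatorname{ind}p$. If $q\prec p$, then $\operatorname{ind}q<\operatorname{ind}p$.

**(M2)** Let $S'\subset S$ be down-sets such that all points of $S\setminus S'$ have index $i$, and let $U'\subset U$ be trapping regions for them. Then $H_*(U,U')\cong H_*(\mathcal B(S),\mathcal B(S'))$ by inclusion. A basis is given by the classes $[p]$ of large oriented discs in $W^u(p)$, for $p\in S\setminus S'$.

**(M3)** Let $\mathcal B_i$ be the basin of the critical points of index at most $i$. In the bases above, the connecting map $H_i(\mathcal B_i,\mathcal B_{i-1})\to H_{i-1}(\mathcal B_{i-1},\mathcal B_{i-2})$ is the Morse differential, which counts trajectories with signs.

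Ordering the critical points by value makes the Morse complex an ordered complex. Its pairs give the barcode of $f$ [5]. We write $V_p,\bar V_p,V_p^*$ for the outputs of the three algorithms on it.

For a Morse chain $c$, let $|c|$ be the union of the $A(p)$ over the critical points $p$ contained in $c$. For a Morse cochain, define $|c|$ in the same way using $A^*(p)$.

## 3.4 Samples and Their Filtrations

An **$(r,e)$-sample** of $f$ consists of a finite set $P\subset M$, a graph on $P$, and a function $\hat f:P\to\mathbb R$, such that:

- **(S1)** Every point of $M$ is within $e$ of $P$.
- **(S2)** Distinct points at distance at most $r-e$ are adjacent, and adjacent points are at distance at most $r+e$.
- **(S3)** $|\hat f-f|\le e$ on $P$.

Order $P$ so that $\hat f$ is nondecreasing, breaking ties arbitrarily. Let $K$ be the clique complex of the graph. Order its simplices **lexicographically**: $\sigma<\tau$ if the last vertex of their symmetric difference lies in $\tau$.

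The **value** of a simplex is the maximum of $\hat f$ on it, and $K_a$ is the subcomplex of simplices of value at most $a$. The order refines this filtration and makes $C(K)$ an ordered complex. The **persistence** of a pair is the difference of its two values. We take the $j$-th block to be $K_{a_j}\setminus K_{a_{j-1}}$. The **support** of a chain or cochain is the set of vertices of the simplices it contains.

Put
$$\delta=r+e/r .$$
A statement holds **for fine samples** if it holds whenever $\delta$ is sufficiently small. We write $o(1)$ for a quantity which tends to $0$ with $\delta$, uniformly over samples. For subsets of $M$, the notation $X\to Y$ means that their Hausdorff distance is $o(1)$.

# 4. Deterministic Approximation of Morse–Smale Cells by Representative Chains

Our first theorem assumes only (F).

**Theorem 4.1 (Localization of representatives).** *For fine samples:*

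1. *Every short pair has persistence $o(1)$. The core simplices of block $j$ lie within $o(1)$ of $p_j$, and exactly $\beta_i(p_j)$ of them have dimension $i$.*
2. *If $s$ is a core simplex of block $j$, then $h_s$ is supported within $o(1)$ of $A(p_j)$, and $h^*_s$ within $o(1)$ of $A^*(p_j)$.*
3. *Let $s$ be a core simplex, and let $c$ be $V_s$, $\bar V_s$ or $\partial\bar V_s$. Then $c$ is supported within $o(1)$ of the union of those $A(p_j)$ for which $c$ contains a core simplex of block $j$. The same holds for $V_s^*$, with $A^*$ in place of $A$.*

By (1), the numbers $a_j$ need not be known. Take any fixed positive threshold smaller than the least gap between critical values. For fine samples, the short pairs are exactly those whose persistence is below that threshold.

To apply the theorem with several parameters, let $F:M\to\mathbb R^n$ be smooth, and filter $K$ by the sublevel sets of an estimate $\hat F$. Restrict this $n$-filtration to a line $t\mapsto u+tw$, with all $w_l>0$. The result is the filtration of a sample of
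$$f=\max_l\,(F_l-u_l)/w_l.$$
So on each line satisfying (F), the exhaustively reduced $i$-cycles of the long bars concentrate on the union of the $A(p)$ with $\beta_i(p)\ne0$.

In the Morse–Smale case, each critical point $p$ has exactly one core simplex $s_p$, of dimension $\operatorname{ind}p$. We abbreviate $h_{s_p}$ and $h^*_{s_p}$ to $h_p$ and $h_p^*$.

**Theorem 4.2 (Convergence of representatives).** *Suppose that $f$ is Morse–Smale. For fine samples:*

1. *There are nonzero scalars $\lambda_p$ such that $p\mapsto h_p/\lambda_p$ is an isomorphism from the Morse complex onto $H\subset C(K)$. Moreover,*
$$\operatorname{supp}h_p\to\overline{W^u(p)},\qquad \operatorname{supp}h^*_p\to\overline{W^s(p)} .$$
2. *If $p$ is not a death of the Morse complex, then $\operatorname{supp}V_{s_p}\to|V_p|$. If $p$ is essential, then also $\operatorname{supp}V^*_{s_p}\to|V^*_p|$.*
3. *The long pairs of $K$ are the pairs $(s_p,s_q)$ with $(p,q)$ a pair of the Morse complex. For each of them, the exhaustive algorithm satisfies*
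$$\operatorname{supp}\bar V_{s_q}\to|\bar V_q|,\qquad \operatorname{supp}\partial\bar V_{s_q}\to|\partial\bar V_q| .$$
4. *For each such pair, the standard algorithm satisfies*
$$\begin{aligned}
\operatorname{supp}V_{s_q}&\to|V_q|\cap\{f\ge f(p)\},\\
\operatorname{supp}\partial V_{s_q}&\to|V_q|\cap\{f=f(p)\},\\
\operatorname{supp}V^*_{s_p}&\to|V^*_p|\cap\{f\le f(q)\}.
\end{aligned}$$

In degree zero, the short death edges form a forest with one core vertex in each tree. The cochains $h_p^*$ are the indicator functions of these trees. So (1) contains the statement that these clusters converge to the closed basins of the flow.

**Proposition 4.3 (A polynomial rate).** *If $f$ is Morse–Smale, there is $\alpha>0$ such that, for fine samples, each $h_p$ is supported within $\delta^\alpha$ of $\overline{W^u(p)}$.*

**Remark 4.4.** The condition $e/r\to0$ cannot be replaced by $e/r\le c$, however small $c>0$ is. The neighborhood graphs of a nearby Riemannian metric satisfy (S2) with $e=cr$. By Theorem 4.2 they recover the cells of that metric, which are in general different.

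# 5. Proofs of the Approximation Theorems

Constants $C$ and implied constants do not depend on the sample.

## 5.1 Part 1: The Lowest Common Neighbor of a Simplex

For a simplex $\sigma$, let $\mu(\sigma)$ be the first vertex of $P$ which is equal or adjacent to every vertex of $\sigma$. If $\mu(\sigma)\notin\sigma$, put $\tau=\sigma\cup\{\mu(\sigma)\}$ and call $(\sigma,\tau)$ a **descent pair**.

In that case $\tau$ is the first cofacet of $\sigma$. Since $\mu(\sigma)$ is the first vertex of $\tau$, $\sigma$ is the last facet of $\tau$. So no reduction takes place in column $\tau$, and $b(\tau)=\sigma$. Thus a descent pair is a pair. It has persistence zero, so it is short.

For $x\in P$, let $I(x)$ be the set of indices $l$ such that $f_l=f$ somewhere in $B(x,10r)$. Put
$$\Xi(x)=\operatorname{conv}\{\nabla f_l(x):l\in I(x)\},\qquad g(x)=\operatorname{dist}(0,\Xi(x)).$$
The **rescaled coordinates at $x$** are given by $y\mapsto\exp_x(ry)$, for $|y|\le10$.

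**Lemma 5.1.** *There is a constant $C$ such that the following holds for fine samples. Let $\sigma$ be a simplex with a vertex $x$ for which $g(x)>0$.*

1. *In rescaled coordinates at $x$, there are $c\in\operatorname{conv}\sigma$, $\xi\in\Xi(x)$ and $t\in[\frac12,1]$ such that*
$$\Big|\mu(\sigma)-\Big(c-t\frac{\xi}{|\xi|}\Big)\Big|\le C\sqrt{\delta/g(x)} .$$
2. *If $g(x)\ge C\delta$, then $\sigma$ belongs to a descent pair.*

*Proof.* Write $g=g(x)$, and define the convex function
$$\ell(y)=\max_{l\in I(x)}\Big(\frac{f_l(x)-f(x)}r+\langle\nabla f_l(x),y\rangle\Big).$$
Its subgradients lie in $\Xi(x)$, so it is Lipschitz with a fixed constant. On the sample points of the chart, it differs from $(\hat f-f(x))/r$ by $O(\delta)$. Normal coordinates distort distances by a factor $1+O(r^2)$. Hence, for some $\theta=O(\delta)$, we have in the chart:

- Distinct sample points at distance at most $1-\theta$ are adjacent, and adjacent points are at distance at most $1+\theta$.
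- Every point of norm at most $5$ is within $\theta$ of $P$.
- If $v\le w$ in $P$, then $\ell(v)\le\ell(w)+\theta$.

Let $\rho$ be any nonempty face of $\sigma$, and let $Q_\rho$ be the intersection of the unit balls about its vertices. By Jung's theorem, some point $o$ lies within $(1+\theta)/\sqrt2\le\frac34$ of every vertex of $\rho$. Thus $o$ is interior to all of these balls.

Let $y_\rho$ minimize $\ell$ on $Q_\rho$. The Karush–Kuhn–Tucker conditions give a subgradient $\xi$ of $\ell$ at $y_\rho$ and numbers $\eta_v\ge0$ such that
$$\xi+\sum_{v\in\rho}\eta_v(y_\rho-v)=0,\qquad \eta_v=0\ \text{ unless }\ |y_\rho-v|=1 .$$
As $\xi\neq0$, the sum $\eta=\sum\eta_v$ is positive. Put $c=\sum(\eta_v/\eta)v$ and $t=|y_\rho-c|$. Then $y_\rho=c-t\xi/|\xi|$, and
$$1\ge t^2=1-\sum\frac{\eta_v}\eta|v-c|^2\ge1-\sum\frac{\eta_v}\eta|v-o|^2\ge\frac7{16}.$$
So $t\in[\frac12,1]$, and $\eta=|\xi|/t\ge g$.

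Suppose now that $y$ is within $1+\theta'$ of every vertex of $\rho$, where $0\le\theta'\le1$. When $\eta_v>0$, expanding $|y-v|^2\le1+3\theta'$ gives
$$2\langle y-y_\rho,\;v-y_\rho\rangle\ge|y-y_\rho|^2-3\theta'.$$
Summing with the weights $\eta_v$, we obtain
$$\ell(y)-\ell(y_\rho)\ \ge\ \langle\xi,y-y_\rho\rangle\ \ge\ \frac\eta2\big(|y-y_\rho|^2-3\theta'\big).\tag{5.1}$$
Taking $\theta'=0$ shows that the minimizer $y_\rho$ is unique.

The point $(1-8\theta)y_\rho+8\theta o$ is within $1-2\theta$ of every vertex of $\rho$. Choose $w\in P$ within $\theta$ of it. Then $w$ is equal or adjacent to every vertex of $\rho$, and $|w-y_\rho|\le15\theta$. Therefore $\mu(\rho)\le w$, which gives $\ell(\mu(\rho))\le\ell(y_\rho)+O(\theta)$. Applying (5.1) with $y=\mu(\rho)$ and $\theta'=\theta$, we get
$$|\mu(\rho)-y_\rho|=O\big(\sqrt{\delta/g}\big).\tag{5.2}$$
The case $\rho=\sigma$ proves (1).

For (2), choose $C$ so that the bound in (5.2) is at most $\frac14$ when $g\ge C\delta$. There is nothing to prove if $\mu(\sigma)\notin\sigma$. So suppose that $v=\mu(\sigma)\in\sigma$, and put $\rho=\sigma\setminus\{v\}$.

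By (5.2), $|v-y_\sigma|\le\frac14$, so the constraint belonging to $v$ is inactive at $y_\sigma$. Some constraint is active, so $\rho$ is nonempty. The point $y_\sigma$ is a local minimizer of $\ell$ on $Q_\rho$, and hence $y_\sigma=y_\rho$ by convexity.

A second use of (5.2) gives $|\mu(\rho)-v|\le\frac12$. So $\mu(\rho)$ is equal or adjacent to every vertex of $\sigma$, and $\mu(\rho)\ge\mu(\sigma)=v$. The reverse inequality is clear. Thus $\mu(\rho)=v$, and $(\rho,\sigma)$ is a descent pair. ∎

If $x\to x_0$ and $r\to0$, every limit of vectors in $\Xi(x)$ lies in $Df(x_0)$. By compactness, $g$ is therefore bounded below, for small $r$, outside any fixed neighborhood of the critical points. Since a simplex belongs to at most one pair, we obtain the following.

**Corollary 5.2.** *For fine samples, every simplex which belongs to no descent pair lies within $o(1)$ of a critical point. If a short pair of block $j$ is not a descent pair, both of its simplices lie within $o(1)$ of $p_j$.*

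## 5.2 Part 2: Trapping Regions Are Saturated

For $U\subset M$, let $K_U$ be the full subcomplex of $K$ on $P\cap U$.

**Proposition 5.3.** *If $U$ is a trapping region, then $C(K_U)$ is saturated for fine samples.*

*Proof.* Let $(\sigma,\tau)$ be a short pair with $\sigma\in K_U$. If it is not a descent pair, both simplices are within $o(1)$ of one critical point. That point is not on $\partial U$, so $\tau\in K_U$.

For a descent pair, we must show that $\mu(\sigma)\in U$. Let $x$ be a vertex of $\sigma$. The claim is clear if $d(x,\partial U)>2r$. Otherwise, write $U=\{\psi\le0\}$. By compactness, $g(x)$ and the numbers $\langle\nabla\psi(x),\xi\rangle$, for $\xi\in\Xi(x)$, are bounded below by a positive constant. Taylor's formula at $x$ and Lemma 5.1(1) give
$$\psi(\mu(\sigma))\le\max_{v\in\sigma}\psi(v)-\frac r2\,\frac{\langle\nabla\psi(x),\xi\rangle}{|\xi|}+Cr|\nabla\psi(x)|\sqrt{\frac{\delta}{g(x)}}+Cr^2\|\nabla^2\psi\|,\tag{5.3}$$
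where the last norm is taken near $\partial U$. The first term is nonpositive, the second is at most a fixed negative multiple of $r$, and the others are $o(r)$. Hence $\mu(\sigma)\in U$. ∎

## 5.3 Part 3: Counting the Core Simplices

For small $r$, balls of radius at most $10r$ are convex. Coning along geodesics, in the order of the vertices, defines a map $\kappa:|K|\to M$. It sends each simplex into every such ball containing its vertices. We also use $\kappa$ to regard simplicial chains as singular chains in $M$.

**Lemma 5.4.** *Let $a<a'$, with no critical value in $[a,a']$. For fine samples, $\kappa:|K_a|\to M_{a'}$ is an isomorphism on homology.*

*Proof.* A partition of unity subordinate to the open balls of radius $r/4$ about $P$ defines a map $\iota:M\to|K|$. The composite $\kappa\iota$ moves points by at most $r/4$, so it is homotopic to the identity along short geodesics.

For the other composite, put
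$$Y_\sigma=\bigcap\{B(x,3r):\sigma\subset B(x,2r)\}.$$
These sets increase with $\sigma$, and $Y_\sigma$ contains the $r$-neighborhood of $\kappa(\sigma)$. So $K_{Y_\sigma}$ contains both $\sigma$ and $\iota\kappa(\sigma)$.

We claim that $K_{Y_\sigma}$ is contractible. Use rescaled coordinates at a vertex of $\sigma$, so that $Y_\sigma$ lies in the ball of radius $3$. We delete vertices in order of decreasing norm. Let $v$ be the next one, and suppose that $|v|\geq\frac12$. Choose $w\in P$ within $O(\delta)$ of $\frac{19}{20}v$. For each center $x$ in the definition of $Y_\sigma$,
$$|w-x|\le\tfrac{19}{20}\cdot3+\tfrac1{20}\cdot2+O(\delta).$$
So $w\in Y_\sigma$. Also $|w|<|v|$, so $w$ has not been deleted.

If $y$ is $v$ or a remaining neighbor of $v$, then $|y|\le|v|\le3$, and
$$\big|y-\tfrac{19}{20}v\big|^2=\tfrac{19}{20}|y-v|^2+\tfrac1{20}|y|^2-\tfrac{19}{400}|v|^2\le\tfrac{19}{20}+\tfrac9{400}+O(\delta).$$
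This is bounded away from $1$, so $y$ is equal or adjacent to $w$. The link of $v$ is therefore a cone, and deleting $v$ preserves the homotopy type. When only vertices of norm less than $\frac12$ remain, the complex is a cone on the origin. This proves the claim.

By the carrier lemma, $\iota\kappa$ is homotopic to the identity through a homotopy keeping each $\sigma$ in $K_{Y_\sigma}$. All of these maps and homotopies raise filtration values by $O(r)$.

Choose $a^-<a<a'<a^+$ with no critical value in $[a^-,a^+]$. We obtain maps
$$M_{a^-}\xrightarrow{\ \iota\ }|K_a|\xrightarrow{\ \kappa\ }M_{a'}\xrightarrow{\ \iota\ }|K_{a^+}|,$$
in which both composites of consecutive arrows are homotopic to inclusions. The first inclusion is a homotopy equivalence. The second is a homology isomorphism, since $K_{a^+}\setminus K_a$ is a union of descent pairs by Corollary 5.2. So the middle arrow is both surjective and injective on homology. ∎

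Fix numbers $a_j'$ slightly larger than $a_j$. The five lemma gives isomorphisms
$$\kappa_*:H_i(K_{a_j},K_{a_{j-1}})\xrightarrow{\ \cong\ }H_i(M_{a'_j},M_{a'_{j-1}}).\tag{5.4}$$

*Proof of Theorem 4.1.* Restricting the reduction to block $j$ shows that the left side of (5.4) has dimension equal to the number of core $i$-simplices in that block. Together with Corollary 5.2, this proves (1).

For (2), Lemma 3.1 gives a trapping region $U$ for $\{q:q\preceq p_j\}$ inside any prescribed neighborhood of $A(p_j)$. For fine samples, $s\in K_U$. Proposition 5.3 and Lemma 2.2 then give $h_s\in C(K_U)$.

Next take a trapping region $U$ for $\{q:q\not\succeq p_j\}$. We may choose it to contain any prescribed compact subset of the basin, which is $M\setminus A^*(p_j)$. Now $s\notin K_U$, so $h_s^*$ vanishes on $K_U$. Each simplex contained in $h_s^*$ thus has a vertex outside $U$. This proves (2).

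For (3), the chains which lie in $H$ are covered by (2) and Lemma 2.3(1). For $V_s$ with $s$ a death, take a small trapping region for the down-set generated by the relevant $p_j$, and apply Lemma 2.3(2). The statement for $V_s^*$ follows in the same way from Remark 2.4. ∎

## 5.4 Part 4: Identifying the Limits

From now on $f$ is Morse–Smale, and $\varphi_t$ is the flow of $-\nabla f$.

*Proof of Theorem 4.2.* We first identify the complex $H$. We then show that the chains and cochains fill out their cells, and finally we treat the outputs of the algorithms.

**The complex $H$.** Let $p=p_j$ have index $i$. Put $S=\{q:q\preceq p\}$ and $S'=S\setminus\{p\}$, and fix nested trapping regions $U'\subset U$ for these sets.

By Theorem 4.1(2), every core simplex contained in $\partial h_p$ is some $s_q$ with $q\in S$. For reasons of dimension, $q\neq p$. So $\partial h_p$ is a combination of the $h_q$ with $q\in S'$, and $\kappa h_p$ is a relative cycle of $(U,U')$ for fine samples. By (M2),
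$$[\kappa h_p]=\lambda_p[p]\quad\text{in }H_i(U,U').\tag{5.5}$$
The scalar $\lambda_p$ does not depend on the choice of $(U,U')$, as one sees by passing to the basins.

We may choose $U\subset M_{a_j'}$ and $U'\subset M_{a'_{j-1}}$. The complexes $C(K_{a_j})$ are saturated, so $\pi$ identifies $H_*(K_{a_j},K_{a_{j-1}})$ with the line spanned by $h_p$. By (5.4), $\kappa h_p$ is nonzero in $H_i(M_{a'_j},M_{a'_{j-1}})$. Hence $\lambda_p\ne0$.

Now map (5.5) into $H_i(\mathcal B_i,\mathcal B_{i-1})$ and apply the connecting homomorphism. By (M3), the matrix of $\partial$ in the basis $(h_p/\lambda_p)$ is the Morse differential.

**The support of $h_p$.** Let $x\in W^u(p)$. Take an arbitrarily small closed $(m-i)$-disc $\Delta$ centered at $x$, transverse to $W^u(p)$ and meeting $A(p)$ only at $x$. Choose $U$ disjoint from $\partial\Delta$, and $U'$ disjoint from $\Delta$.

After $\Delta$ is cooriented, intersection with it defines a homomorphism $H_i(U,U')\to k$ which sends $[p]$ to $\pm1$. Therefore
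$$\kappa h_p\cdot\Delta=\pm\lambda_p\ne0 .\tag{5.6}$$
So $\kappa h_p$ meets $\Delta$ for fine samples. Since $W^u(p)$ is dense in the compact set $A(p)$, this and Theorem 4.1(2) give $\operatorname{supp}h_p\to A(p)$.

**The support of $h_p^*$.** Put $T=\{q:q\not\succeq p\}$ and $T^+=T\cup\{p\}$. Both are down-sets. The manifold $W^s(p)$ is closed in $\mathcal B(T^+)$, with complement $\mathcal B(T)$.

Let $x\in W^s(p)$, and take an arbitrarily small transverse $i$-disc $\Delta\subset\mathcal B(T^+)$ meeting $W^s(p)$ only at its center $x$. Its class in $H_i(\mathcal B(T^+),\mathcal B(T))$ is nonzero, because its intersection number with $W^s(p)$ is $\pm1$. Choose trapping regions $U\subset U^+$ for $T$ and $T^+$ whose interiors contain $\partial\Delta$ and $\Delta$, respectively.

Triangulate $\Delta$ with mesh at most $r/4$, and move each vertex to a nearest sample point. For fine samples this gives a chain $c\in C(K_{U^+})$ with $\partial c\in C(K_U)$. It is supported within $e$ of $\Delta$, and $\kappa c$ represents the class of $\Delta$. We have
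$$c=\sum_qh_q^*(c)\,h_q+\partial\Gamma c+\Gamma\partial c .$$
By Lemma 2.2, only points $q\in T^+$ contribute to the sum, and $\Gamma c\in C(K_{U^+})$. The same lemma puts $\Gamma\partial c$, and each $h_q$ with $q\in T$, in $C(K_U)$.

If $h_p^*(c)$ were zero, the class of $\kappa c$ would therefore vanish. So $h_p^*$ contains a simplex of $c$. It follows that $\operatorname{supp}h_p^*\to A^*(p)$, and (1) is proved.

**Combinations of cells.** Let $p\neq p'$ have the same index. By (M1), $W^u(p)$ is disjoint from $A(p')$. So for fine samples, $h_{p'}$ vanishes near any given point of $W^u(p)$ and cannot cancel $h_p$ there. Hence a homogeneous combination of the $h_p$, with arbitrary nonzero coefficients, has support converging to the union of the corresponding $A(p)$. The same holds for the $h_p^*$.

Rescaling the basis of an ordered complex changes neither its pairs nor the set of elements contained in each output. So Lemma 2.3(1) and its dual give (2) and (3). They also give
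$$\operatorname{supp}\pi V_{s_q}\to|V_q| .$$

**The standard bounding chain and cocycle.** Let $(p,q)$ be a pair. By Theorem 4.1(3), $V_{s_q}$ is supported within $o(1)$ of $|V_q|$. By Lemma 2.1, all of its simplices come after $s_p$, so it is supported in $\{f\ge f(p)-o(1)\}$.

Short pairs have persistence $o(1)$. So Lemma 2.3(2) shows that
$$V_{s_q}-\pi V_{s_q}\ \text{ is supported in }\ \{f\le f(p)+o(1)\}.\tag{5.7}$$
Hence $\operatorname{supp}V_{s_q}$ approaches every point of $|V_q|\cap\{f>f(p)\}$.

These points are dense in $|V_q|\cap\{f\geq f(p)\}$. Indeed, $|V_q|$ is invariant under the flow, so a regular point of it can be moved upward. The only critical point at the level $f(p)$ is $p$, and it is the lower end of a trajectory in $|V_q|$. This proves the first limit in (4). The third follows by applying the same argument to the dual complex, with the inequalities reversed.

**The standard cycle.** The simplices of $\partial V_{s_q}$ are faces of simplices of $V_{s_q}$, and the last of them is $s_p$. So its support lies within $o(1)$ of $|V_q|\cap\{f=f(p)\}$, and it approaches $p$.

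Every other point of this set is regular. Using the flow to adjust the level, we can approximate it by points $x\in W^u(q')$ with $f(x)=f(p)$ and $q'$ contained in $V_q$. It remains to show that the support approaches each such $x$.

Let $O$ be a neighborhood of $x$. Choose $t_0>0$ and a small disc $\Delta$ transverse to $W^u(q')$ at $x$, meeting $|V_q|$ only at $x$. We choose them so that the discs $\Delta_t=\varphi_t(\Delta)$, for $|t|\le t_0$, lie in $O$, with
$$\Delta_{-t_0}\subset\{f>f(p)\},\qquad\Delta_{t_0}\subset\{f<f(p)\}.$$
For fine samples, $\kappa V_{s_q}$ misses every $\partial\Delta_t$. If $\kappa\partial V_{s_q}$ missed $O$, the intersection number $\kappa V_{s_q}\cdot\Delta_t$ would be independent of $t$. But it is nonzero at $t=-t_0$, by (5.6) and (5.7). It is zero at $t=t_0$, where the chain misses the disc. So $\kappa\partial V_{s_q}$ meets $O$. ∎

## 5.5 Part 5: The Rate

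*Proof of Proposition 4.3.* Fix a trapping region $U=\{\psi\le0\}$ for $\{q:q\preceq p\}$. We may assume that $\psi$ is defined on all of $M$. Put $\psi_T=\psi\circ\varphi_{-T}$ and $U_T=\varphi_T(U)=\{\psi_T\le0\}$.

Choose $L>0$ so that, for all $T\geq 0$, the maps $\varphi_{\pm T}$ are $e^{LT}$-Lipschitz and the first two derivatives of $\psi_T$ are $O(e^{LT})$. Now take $T$ with $e^{LT}=\delta^{-1/4}$.

Since $\langle\nabla\psi_T,\nabla f\rangle=\langle\nabla\psi,\nabla f\rangle\circ\varphi_{-T}$, this quantity is bounded below within $2r$ of $\partial U_T$. There, $g=|\nabla f|$ is at least a constant times $\delta^{1/4}$. The last two terms of (5.3) are thus $O(r\delta^{1/8})$, and descent pairs do not leave $U_T$.

By Lemma 5.1(2) and nondegeneracy, the remaining simplices lie within $O(\delta)$ of the critical points. The distance from a critical point to $\partial U_T$ is at least a constant times $\delta^{1/4}$. So $C(K_{U_T})$ is saturated and contains $s_p$. It therefore contains $h_p$.

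It remains to show that $U_T$ is exponentially close to $A(p)$. This is the classical exponential attraction of gradient systems [3], and we recall the argument. Choose small neighborhoods of the critical points which each trajectory visits at most once. A trajectory of duration $T$ in $U$ spends a bounded time outside them. Let $t_1,t_2,\dots$ be the durations of its visits.

By hyperbolicity, there is $\omega>0$ such that its distance from $A(p)$ after visit $j$ is $O(e^{-\omega t_j})$. As $A(p)$ is invariant, this distance grows by at most a factor $e^{Lt}$ in time $t$. Put $Q=3+2L/\omega$, and take the last $j$ with $t_j\ge Q^{-j}T$; one exists for large $T$. The later visits last at most $t_j/(Q-1)$ in total. So the final distance is
$$O(e^{-\omega t_j/2})=O\big(e^{-\omega Q^{-\nu}T/2}\big),$$
which is bounded by a constant times a positive power of $\delta$. ∎

# 6. Inference of the Morse–Smale Cells of a Density

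Let $\gamma$ be a smooth positive probability density on $M$, and suppose that $f=-\gamma$ is Morse–Smale with distinct critical values. Let $P_z$ be an i.i.d. sample of size $z$. Let $G_z(r)$ be the graph joining the points at distance at most $r$. Distance may mean either $d$ or the Euclidean distance in a smooth isometric embedding of $M$. At scale $r$, these differ by $O(r^3)$.

**Theorem 6.1 (Consistency at the chain level).**

1. *Suppose that $r_z\to0$ and $zr_z^{m+2}/\log z\to\infty$. Order the vertices of $G_z(r_z)$ by decreasing degree. Then almost surely the conclusions of Theorem 4.2 hold as $z\to\infty$.*
2. *Let $\hat\gamma_z$ be any estimator which converges uniformly in probability to $\gamma$, and filter by $-\hat\gamma_z$. There is a sequence $e_z\to0$ such that the conclusions of Theorem 4.2 hold in probability whenever $r_z\to0$ and $e_z/r_z\to0$. They hold simultaneously for all scales between any two such sequences.*

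*Proof.* Since $\gamma$ is bounded below, a union bound over a net shows that the covering radius of $P_z$ is almost surely $O((\log z/z)^{1/m})$.

For (1), write $r=r_z$, and let $v_m$ be the volume of the unit ball in $\mathbb R^m$. Put
$$\hat f(x)=-\frac{\deg x}{(z-1)v_mr^m}.$$
Given $x$, its degree is binomial with success probability $v_mr^m(\gamma(x)+O(r^2))$. The linear term of $\gamma$ contributes nothing, by symmetry in normal coordinates. Bernstein's inequality, a union bound over the vertices, and the Borel–Cantelli lemma give
$$\max_{P_z}|\hat f-f|=O\Big(r^2+\sqrt{\frac{\log z}{zr^m}}\Big)=o(r)$$
almost surely. The covering radius is also $o(r)$. So we have $(r,e)$-samples with $\delta\to0$, and Theorem 4.2 applies.

For (2), choose $e_z\to0$ which bounds both the covering radius and $\sup|\hat\gamma_z-\gamma|$ with probability tending to one. On that event, every small scale $r$ gives a sample with $\delta=O(r+e_z/r)$. The claim follows because Theorem 4.2 is uniform over samples. ∎

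**Remark 6.2 (Densities on Euclidean space).** The chains computed up to a given value depend only on the simplices up to that value. So our statements about chains also apply to a compact superlevel set, at a positive regular value, of a density on $\mathbb R^m$ satisfying the same hypotheses near that set. Place a neighborhood of the set in a torus, and extend $-\gamma$ by larger values. Choose the extension and the metric generically outside the neighborhood, and complete the sample there by a fine net.

# 7. Discussion of Future Work

Theorem 4.2 gives consistent estimators for the generators and relations of the persistent homology of a Morse–Smale function, as subsets of the manifold. Several questions remain open.

1. **Rates and confidence sets.** What is the best exponent in Proposition 4.3? Can one construct confidence sets for the limiting cells from the reduced matrix?
2. **Mass.** We control supports and local intersection numbers, but not volumes. Do the normalized chains $\kappa h_p$ have bounded mass, and do they converge as flat chains?
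3. **Other complexes.** Lemma 5.1(2) uses the clique property. Does the same limit hold for Čech or Delaunay complexes?
4. **Several parameters.** Theorem 4.1 treats one line at a time, at a fixed small scale. Can representatives be chosen consistently for a presentation of an entire multidimensional persistence module?
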